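\documentclass[aps,prl,showpacs,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title{Exact Level Correlations of Microwave Graphs with Symplectic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The microwave graphs of Rehemanjiang {\it et al.}~[Phys. Rev. Lett. 117, 064101 (2016)] obtain an antiunitary symmetry with $T^2=-1$ from two conjugate subgraphs joined by a pair of bonds. Describing a subgraph by the circular unitary ensemble, I calculate the form factor of the Kramers doublets exactly, at all times and for any number of pairs. For one reflectionless pair it is an elementary function. The level repulsion is then quartic, but its coefficient is $7/4$ times that of the Gaussian symplectic ensemble, and the singularity at the Heisenberg time is replaced by a cusp. For every finite number of pairs the number variance eventually grows twice as fast as in that ensemble, with an offset that is found in closed form.
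\end{abstract}

\pacs{05.45.Mt}

\maketitle

The level statistics of a chaotic system is believed to be fixed by its antiunitary symmetries alone \cite{bgs,dys,meh}. Without such a symmetry one expects the Gaussian unitary ensemble (GUE). A symmetry $T$ with $T^2=-1$ pairs the levels into Kramers doublets, which should follow the Gaussian symplectic ensemble (GSE). Joyner, M\"uller, and Sieber \cite{joy} showed that this needs no spin. A graph with broken time-reversal symmetry is joined to its time-reversed copy by two bonds whose phases differ by $\pi$. Rehemanjiang {\it et al.}~\cite{reh16} built such graphs from cables and circulators and found spacings compatible with the GSE. They left open whether one pair of bonds is enough, or whether the remaining deviations call for more.

So far this question has been treated by approximations and simulations. A two-level surmise for one pair gave quartic repulsion and a spacing distribution within a few percent of the GSE \cite{reh18}. The construction has since been used repeatedly \cite{lu,che21,che25}. Deviations in the long-range correlations were ascribed to misidentified levels \cite{reh16} or to nonuniversal states \cite{che25}. In Ref.~\cite{che25} the sparse coupling was identified as the cause of deviations in scattering-matrix distributions, and was simulated with random matrices.

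Exact results exist for perturbations of rank one \cite{ale,bls}, including that of a doubly degenerate GUE spectrum \cite{aki}. Two identical connected cells were treated approximately in Ref.~\cite{dit}. The connecting bonds considered here are a perturbation of higher rank which changes the symmetry class.

In this Letter the two-level statistics of that problem is solved exactly. The results are Eq.~(\ref{eq:master}) for an arbitrary coupling, Eq.~(\ref{eq:KM}) for $M$ reflectionless pairs, and Eq.~(\ref{eq:K1pair}) for one such pair. The only modeling assumption is that a single subgraph is described by random matrix theory. The method is the character expansion used for traces of circular ensembles \cite{dia,jia}. Symmetric functions were applied to energy correlations of scattering matrices by Novaes \cite{nov}, and determinants like Eq.~(\ref{eq:giam}) below occur in Ref.~\cite{bos}. Standard facts on partitions are taken from Ref.~\cite{mac}.

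Let $M$ pairs of bonds join the subgraphs, so that each has $L=2M$ channels. In the bond scattering picture \cite{kot} one step of propagation in the first subgraph is a unitary $N\times N$ matrix. It is modeled by $zU$, where the phase $z$ carries the frequency dependence and $U$ is Haar distributed. Reversing the circulators turns $U$ into $U^T$. The whole graph is then described by
\begin{equation}
\mathcal{U}=\mathcal{G}\begin{pmatrix}U&0\\0&U^T\end{pmatrix}.
\end{equation}
Here $\mathcal{G}$ is the identity on the $n=N-L$ internal states of each subgraph, and a fixed unitary matrix $G$ on the $2L$ channels. This is the circular counterpart of the Hamiltonian model of Ref.~\cite{reh18}. For reflectionless bonds with a phase difference $\pi$ within each pair,
\begin{equation}\label{eq:G}
G=\begin{pmatrix}0&\epsilon^T\\ \epsilon&0\end{pmatrix},\qquad
\epsilon=\mathbf{1}_M\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
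\end{equation}
The spectrum then consists of $N$ Kramers doublets. Counting each once, their form factor is
\begin{equation}
K(\tau)=\frac{\langle|p_t|^2\rangle}{N},\qquad p_t=\frac12\Tr\mathcal{U}^t,\qquad \tau=\frac tN .
\end{equation}
The limit $N\to\infty$ is always taken at fixed $G$ and after smoothing in $\tau$, i.e., as a weak limit.

Let $P$ project onto the channels of one subgraph, and put $Q=1-P$ and $A=QUQ$. Eliminating the internal states from $\frac12\ln\det(1-z\mathcal{U})$ gives
\begin{gather}
-\sum_{t\ge1}\frac{p_t}{t}z^t=\ln\det(1-zA)+F\big(S(z)\big),\label{eq:log}\\
S(z)=\sum_{l\ge0}z^{l+1}PU(QU)^lP,\label{eq:S}\\
F(S)=\tfrac12\ln\det\left[1-G\,\mathrm{diag}(S,S^T)\right].
\end{gather}
The scattering matrix $S(z)$ depends only on the subgraph, and the function $F$ only on the coupling.

To separate the two, expand $F=\sum_\lambda F_\lambda$, where $F_\lambda(S)=\Tr[Y_\lambda\rho_\lambda(S)]$. The sum runs over nonempty partitions with at most $L$ rows. The irreducible representation $\rho_\lambda$ of $U(L)$ has degree $|\lambda|$, dimension $d_\lambda$, and character $s_\lambda$. Write $\|\cdot\|^2$ for the mean square over $U(L)$. Since $F(0)=0$ and $|\mathrm{Im}\,F|\le L\pi/2$, one has
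\begin{equation}\label{eq:norm}
\sum_\lambda\|F_\lambda\|^2=\|F\|^2=2\|\mathrm{Im}\,F\|^2<\infty .
\end{equation}

For $V_1,V_2\in U(L)$, the substitution $U\to(V_1\oplus1)U(V_2\oplus1)$ preserves the Haar measure and $A$, and sends $S$ to $V_1SV_2$. Averaging over $V_1,V_2$ and using Schur orthogonality removes all cross terms in Eq.~(\ref{eq:log}). It also shows that $Y_\lambda$ enters only through $\|F_\lambda\|^2=\Tr Y_\lambda Y_\lambda^\dagger/d_\lambda$. Hence
\begin{equation}\label{eq:finite}
\langle|p_t|^2\rangle=\langle|\Tr A^t|^2\rangle+t^2\sum_\lambda\|F_\lambda\|^2\,W_\lambda(t),
\end{equation}
where $W_\lambda(t)=\langle|[z^t]s_\lambda(S(z))|^2\rangle$ and $[z^t]$ denotes the coefficient of $z^t$. The same average gives $W_\lambda(t)=\langle\Tr RR^\dagger\rangle/d_\lambda$ with $R=[z^t]\rho_\lambda(S(z))$. Because $S(z)$ is unitary for $|z|=1$, it follows that $\sum_tW_\lambda(t)=1$. Thus $W_\lambda$ is a distribution of dwell times, which is the same for all couplings.

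I use Frobenius coordinates $\lambda=(a_1,\dots,a_\ell|b_1,\dots,b_\ell)$, the arm and leg lengths of the $\ell$ diagonal boxes. The box in row $i$ and column $j$ has content $c=j-i$, and $H_\lambda$ is the product of the hook lengths. The trace $\Tr A^t$ is the alternating sum of $s_\nu(A)$ over the hooks $\nu=(u|v)$ with $u+v+1=t$. These functions are orthogonal, with mean square $s_\nu(1^n)/s_\nu(1^N)$, so that
\begin{equation}\label{eq:A}
\langle|\Tr A^t|^2\rangle=\sum_{\substack{u+v+1=t\\ u\ge0,\ 0\le v<N}}\ \prod_{j=1}^L\frac{N-v-j}{N+u+1-j}.
\end{equation}

To find $W_\lambda$, put $k=|\lambda|$ and $m=t-k$. On $(\mathbb{C}^N)^{\otimes t}$ define
\begin{equation}
\Pi=P^{\otimes k}\otimes Q^{\otimes m},\qquad \mathcal{X}=\prod_{j=k+1}^t\sum_{i<j}(i\,j),
\end{equation}
where $(i\,j)$ exchanges two tensor factors. Multiplied out, $\mathcal{X}$ is the sum of all permutations in which every cycle contains exactly one of the first $k$ factors. Trace out the last $m$ factors of $\Pi\mathcal{X}U^{\otimes t}\Pi$. A cycle of length $l+1$ then becomes $PU(QU)^lP$, and every choice of the $k$ cycle lengths occurs $m!$ times. By Eq.~(\ref{eq:S}) the partial trace equals $m!\,[z^t]S(z)^{\otimes k}$. With $e_\lambda$ the central idempotent of the symmetric group on the first $k$ factors, this gives
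\begin{equation}\label{eq:trace}
[z^t]s_\lambda(S(z))=\frac{H_\lambda}{k!\,m!}\Tr\left[\Pi e_\lambda\mathcal{X}U^{\otimes t}\right].
\end{equation}

Now decompose the tensor space according to the partitions $\nu$ of $t$. In the component $\nu$, the representation $\rho_\nu$ of $U(N)$ occurs $t!/H_\nu$ times. There, by the theorem of Jucys and Murphy \cite{juc}, $e_\lambda\mathcal{X}=C_{\nu/\lambda}e_\lambda$, where $C_{\nu/\lambda}$ is the product of the contents of the boxes of $\nu$ outside $\lambda$. Since $U^{\otimes t}$ commutes with permutations, $\Pi e_\lambda$ may then be replaced by its average over all permutations. This average is $\Pi_\lambda/\binom tk$, where $\Pi_\lambda$ projects onto the vectors of type $\lambda$ under $U(L)$. Equation~(\ref{eq:trace}) becomes
\begin{equation}
[z^t]s_\lambda(S(z))=\sum_{\nu\supset\lambda,\ |\nu|=t}C_{\nu/\lambda}\frac{H_\lambda}{H_\nu}\Tr\left[\Pi_\lambda\rho_\nu(U)\right].
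\end{equation}
By the branching rule $\Pi_\lambda$ has rank $d_\lambda s_{\nu/\lambda}(1^n)$ in $\rho_\nu$. Schur orthogonality on $U(N)$ therefore yields
\begin{equation}\label{eq:W}
W_\lambda(t)=d_\lambda\sum_{\nu\supset\lambda,\ |\nu|=t}\left(C_{\nu/\lambda}\frac{H_\lambda}{H_\nu}\right)^2\frac{s_{\nu/\lambda}(1^n)}{s_\nu(1^N)}.
\end{equation}
Equations~(\ref{eq:finite}), (\ref{eq:A}), and (\ref{eq:W}) give the form factor at every finite $N$.

Diagonal boxes have content zero. Hence only those $\nu=(u_1,\dots,u_\ell|v_1,\dots,v_\ell)$ contribute that have the same $\ell$ as $\lambda$. For these,
\begin{align}
&|C_{\nu/\lambda}|=\prod_i\frac{u_i!\,v_i!}{a_i!\,b_i!},\qquad
\frac1{H_\nu}=\frac{\det\frac1{u_i+v_j+1}}{\prod_iu_i!\,v_i!},\nonumber\\
&H_\nu s_\nu(1^N)=\prod_i\frac{(N+u_i)!}{(N-v_i-1)!},\nonumber\\
&H_\lambda d_\lambda=\prod_i\frac{(L+a_i)!}{(L-b_i-1)!},\\
&s_{\nu/\lambda}(1^n)=\det\binom{n+u_i-a_j-1}{u_i-a_j}\,\det\binom{n}{v_i-b_j}.\nonumber
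\end{align}
The last line is the Jacobi-Trudi formula for the two parts of $\nu/\lambda$, to the right of and below the $\ell\times\ell$ square. Applying the Cauchy-Binet formula to the sums over the $u_i$ and the $v_i$ gives
\begin{equation}\label{eq:giam}
d_\lambda\sum_tW_\lambda(t)e^{-\sigma t/N}=\det\left[I_{a_ib_j}(\sigma)\right]_{i,j=1}^{\ell},
\end{equation}
where
\begin{align}
I_{ab}={}&\left[\frac{(L+a)!}{a!\,b!\,(L-1-b)!}\right]^2\sum_{u\ge a}\sum_{v=b}^{n+b}\frac{e^{-\sigma(u+v+1)/N}}{u+v+1}\nonumber\\
&\times\frac{u!\,v!\,(N-v-1)!}{(N+u)!}\binom{n+u-a-1}{u-a}\binom n{v-b}.
\end{align}

With $u=Nx$ and $v=Ny$ this is a Riemann sum. For $\mathrm{Re}\,\sigma\ge0$ it is dominated by a constant times $(1+x)^{-L-1}/(x+y)$, which is integrable. It thus converges to
\begin{gather}
I_{ab}(\sigma)=\int dx\,dy\,\frac{e^{-\sigma(x+y)}}{x+y}f_a(x)g_b(y),\label{eq:I}\\
f_a=\frac{(L+a)!^2}{a!^2}\frac{x^a}{(1+x)^{L+a+1}},\quad
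g_b=\frac{y^b(1-y)^{L-1-b}}{b!^2(L-1-b)!^2}.\nonumber
\end{gather}
Here and below, $x$ variables run over $(0,\infty)$ and $y$ variables over $(0,1)$. In the limit, $\det[I_{a_ib_j}]/d_\lambda$ is the Laplace transform of a probability density $\widetilde W_\lambda(\tau)$. By Eq.~(\ref{eq:norm}) the limit may be taken under the sum over $\lambda$, and one arrives at
\begin{gather}
K(\tau)=K_0(\tau)+\tau^2\sum_\lambda\|F_\lambda\|^2\,\widetilde W_\lambda(\tau),\label{eq:master}\\
K_0(\tau)=\int dx\,dy\,\delta(\tau-x-y)\left(\frac{1-y}{1+x}\right)^L.\nonumber
\end{gather}
This holds for every unitary $G$.

For the coupling (\ref{eq:G}), $F=\frac12\ln\det(1-S^DS)$ with $S^D=\epsilon^TS^T\epsilon$. The matrix $S^DS$ has $M$ doubly degenerate eigenvalues $\zeta_i$, so that $F=-\sum_{k,i}\zeta_i^k/k$. For Haar distributed $S$ the $\zeta_i$ form the circular symplectic ensemble.

Three known facts on the Jack polynomials $J_\kappa(\zeta)$ with parameter $1/2$ are needed (Secs.~VI.10 and VII.6 of Ref.~\cite{mac}, and Sec.~4.1 of Ref.~\cite{jia}). First, $J_\kappa$ is a matrix element of $\rho_\lambda(S)$, where $\lambda$ is obtained by repeating each row of $\kappa$. The other two are
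\begin{align}
\frac1k\sum_i\zeta_i^k&=\sum_{|\kappa|=k}\frac{2^kJ_\kappa}{H_\lambda}\prod_{(i,j)\in\kappa}{}^{\!\!\prime}\,(j+1-2i),\\
\|J_\kappa\|^2&=\frac{H_\lambda}{4^k}\prod_{(i,j)\in\kappa}\frac{L+j+1-2i}{L+j-2i},
\end{align}
where the prime omits the box $(1,1)$. The numbers $j+1-2i$ and $j-2i$ are the contents of the odd and the even rows of $\lambda$. With $d_\lambda=\prod(L+c)/H_\lambda$ it follows that
\begin{equation}
\|F_\lambda\|^2=d_\lambda\Omega_\lambda^2,\qquad
\Omega_\lambda=\frac{\prod'_{\text{odd rows}}|c|}{\prod_{\text{even rows}}(L+c)}.
\end{equation}

This vanishes if $\lambda$ contains the box $(3,3)$. Two families remain, with $b$ odd, $b'$ even, $0\le b'<b<L$, and $a\ge0$:
\begin{equation}
\Omega_{(0|b)}=\frac{\omega_b}{(L-1)!!},\quad
\Omega_{(a+1,a|b,b')}=\frac{(a+1)!\,\omega_b\,\omega_{b'}}{(L+a)!}.
\end{equation}
Here $\omega_b=(b-1)!!\,(L-b-2)!!$ and $(-1)!!=1$. For the second family, the Cauchy-Binet formula turns the determinant (\ref{eq:giam}) into an integral over $\frac14\det[f_{a_i}(x_j)]\det[1/(x_i+y_j)]\det[g_{b_i}(y_j)]$, which is nonnegative. The sum over $a$ may thus be done under the integral. With $\xi_i=x_i/(1+x_i)$ and $w=\xi_1\xi_2$ it reduces to
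\begin{equation}
\sum_{a\ge0}\frac{(L+a+1)!^2}{a!^2}w^a=\frac{(L+1)!^2}{(1-w)^{L+2}}P_{L+1}\!\left(\frac{1+w}{1-w}\right),
\end{equation}
where $P_{L+1}$ is the Legendre polynomial. Put $X=1+x_1+x_2$, so that $1-w=X/[(1+x_1)(1+x_2)]$. The form factor for $M=L/2$ reflectionless pairs is then
\begin{widetext}
\begin{align}
K(\tau)={}&\int dx\,dy\,\delta(\tau-x-y)\left[\left(\frac{1-y}{1+x}\right)^L+\frac{\tau\,(L!!)^2}{(1+x)^{L+1}}\sum_{b\ \mathrm{odd}}\gamma_b(y)\right]\nonumber\\
&+\frac{\tau^2(L+1)!^2}{2}\int d^2x\,d^2y\,\delta(\tau-x_1-x_2-y_1-y_2)\,
\frac{(x_1-x_2)^2(y_1-y_2)}{\prod_{i,j}(x_i+y_j)}\,
\frac{P_{L+1}(1+2x_1x_2/X)}{X^{L+2}}
\sum_{\substack{b\ \mathrm{odd},\ b'\ \mathrm{even}\\ b>b'}}\gamma_b(y_1)\gamma_{b'}(y_2),\label{eq:KM}
\end{align}
\end{widetext}
with $\gamma_b(y)=y^b(1-y)^{L-1-b}/[b!!\,(L-1-b)!!]^2$ and $0\le b',b<L$. At short times $K=\tau-2M\tau^2+O(\tau^3)$, whereas the GSE starts with $\tau/2$. The reason is that a wave needs a time $\tau\sim1/L$ to find the connecting bonds.

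For $M=1$, as in the experiment, all integrals can be done. Now $F=\ln(1-\det S)$, so only $\lambda=(k,k)$ occurs, with $\|F_\lambda\|^2=1/k^2$ and $d_\lambda=1$. For $\sigma>0$ let $\Lap[\phi]=\int dx\,e^{-\sigma x}\phi(x)$ and $\xi=x/(1+x)$, and define
\begin{equation}
w_k=\sigma\Lap[\xi^k],\qquad E=e^{-\sigma},\qquad h=(1-E)/\sigma .
\end{equation}
For $k\ge1$, integration by parts gives $w_k=k\Lap[\xi^{k-1}(1-\xi)^2]$, and from this
\begin{equation}\label{eq:rec}
w_{k+1}-2w_k+w_{k-1}=\frac{\sigma w_k}{k},\quad
\sigma\frac{dw_k}{d\sigma}=k(w_{k+1}-w_k).
\end{equation}
The integrals (\ref{eq:I}) for $L=2$ are
\begin{align}
I_{a0}&=(a+2)\left[(a+2)w_{a+1}-(a+1)hw_{a+2}\right],\nonumber\\
I_{a1}&=(a+1)\left[(a+2)hw_{a+1}-(a+1)Ew_{a+2}\right].\label{eq:I2}
\end{align}
Indeed, both sides vanish as $\sigma\to\infty$. By Eq.~(\ref{eq:rec}) both have the derivative $-\Lap[f_a]\int dy\,e^{-\sigma y}g_b(y)$.

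The determinant (\ref{eq:giam}) is $D_1=I_{01}$ for $k=1$, and $D_k=I_{k-1,1}I_{k-2,0}-I_{k-1,0}I_{k-2,1}$ otherwise. With $q_k=w_{k+1}w_{k-1}-w_k^2$, one finds in both cases
\begin{align}
\frac{D_k}{k^2}={}&hw_k\left[\frac{k+1}{k}w_{k-1}+\frac{k-1}{k}Ew_{k+1}\right]+\frac{Ew_k^2}{k^2}\nonumber\\
&+h^2(k^2-1)q_k-E\left(k^2q_k+2w_k^2\right).\label{eq:D}
\end{align}
To sum over $k\ge1$, write each product of two $w$'s as a double integral, denoted by $\{\phi\}=\int d^2x\,e^{-\sigma(x_1+x_2)}\phi$. For example, $q_k=\frac12\sigma^2\{(\xi_1-\xi_2)^2(\xi_1\xi_2)^{k-1}\}$. The sums are then geometric series or their derivatives. Integrating over $x_1$ at fixed $x=x_1+x_2$, with $X=1+x$, gives
\begin{widetext}
\begin{align*}
B_1&=\sum w_kw_{k-1}=\sigma^2\left\{\frac{x_1(1+x_2)}{X}\right\}=\sigma\Lap\left[\frac X3-\frac1{3X^2}\right],\\
B_2&=\sum\frac{w_kw_{k-1}}k=\sigma\left\{\frac{1+x_2}{(1+x_1)X}\right\}=\sigma\Lap\left[\frac{X+1}X\ln X+\frac1X-1\right],\\
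B_3&=\sum\frac{w_k^2}{k^2}=\left\{\frac1{(1+x_1)(1+x_2)X}\right\}=\Lap\left[\frac{2\ln X}{X(X+1)}\right],\\
B_4&=w_1+\sum\frac{w_kw_{k+1}}k=w_1+2\left\{\frac1{X^2}\right\}+\sigma B_3-B_2=\sigma\Lap\left[\left(1+\frac1X-\frac2{X+1}\right)\ln X\right],\\
B_5&=\sum(k^2-1)q_k=\frac{\sigma^2}2\left\{\frac{(x_1-x_2)^2(X+2x_1x_2)}{X^3}-\frac{(x_1-x_2)^2}{X(X+x_1x_2)}\right\}\\
&=\sigma^2\Lap\left[\frac{X^2}{30}+\frac{11}6-\frac{11}{6X}-\frac1{30X^3}-\frac{X+1}X\ln X\right],\\
B_6&=\sum\left(k^2q_k+2w_k^2\right)=\frac{\sigma^2}2\left\{\frac{(x_1-x_2)^2(X+2x_1x_2)}{X^3}+\frac{4x_1x_2}X\right\}=\Lap\left[\frac{11}{15}-\frac1{3X^3}-\frac2{5X^5}\right].
\end{align*}
For $B_4$ the recursion (\ref{eq:rec}) was used. Equation~(\ref{eq:D}) now sums to
\[
h(1+E)B_1+hB_2+EB_3-hEB_4+h^2B_5-EB_6 .
\]
All explicit factors $\sigma$ cancel through $\sigma h=1-E$, and each factor $E$ delays $\tau$ by one. The inverse Laplace transform can therefore be read off. Multiplying it by $\tau^2$ and adding
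\[
K_0=\tau-2\tau\ln(1+\tau)+\frac{\tau^3}{1+\tau}+\Theta(\tau-1)\left(1-\tau^2+2\tau\ln\tau\right),
\]
where $\Theta$ is the step function, one obtains the form factor for a single pair of bonds,
\begin{align}
K(\tau)&=\tau+\Phi_+(\tau)+\Theta(\tau-1)\Phi_0(\tau)+\Theta(\tau-2)\Phi_-(\tau),\label{eq:K1pair}\\
\Phi_\pm(\tau)&=\frac{\tau^2}{30X^3}\left(X^5\pm10X^4+55X^3-55X^2\mp10X-1\right)-2\tau\ln X,\qquad X=\tau\pm1,\nonumber\\
\Phi_0(\tau)&=4\tau\ln\tau+1+\frac{8\tau}3-\frac{22\tau^2}5-\frac{\tau^4}{15}+\frac2{5\tau}+\frac2{5\tau^3}.\nonumber
\end{align}
\end{widetext}

At the Heisenberg time, where the GSE form factor diverges logarithmically, Eq.~(\ref{eq:K1pair}) has a cusp of height $K(1)=631/240-2\ln2\approx1.24$. The slope jumps there by $-4$. At large $\tau$ the growing terms cancel and $K=1+\frac3{10}\tau^{-7}+O(\tau^{-9})$.

The pair correlation function of the doublets, at a distance of $s$ mean spacings, is
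\begin{equation}
R_2(s)=1+2\int_0^\infty d\tau\,[K(\tau)-1]\cos(2\pi s\tau).
\end{equation}
Its behavior at small $s$ follows from the moments $\mu_p=\int_0^\infty d\tau\,\tau^p(K-1)$. Integrating Eq.~(\ref{eq:K1pair}) term by term up to a common cutoff gives
\begin{equation}
\mu_0=-\tfrac12,\qquad \mu_2=0,\qquad \mu_4=\tfrac7{45}.
\end{equation}
In $\mu_4$ the cutoff-independent parts of $\Phi_+$, $\Phi_0$, and $\Phi_-$ are $-17/180$, $-373/1890$, and $1691/3780$. The first two moments remove the terms of order $s^0$ and $s^2$. Quartic repulsion was nowhere assumed, so this also checks the calculation. What remains is
\begin{equation}\label{eq:rep}
R_2(s)=\frac74\,\frac{(2\pi s)^4}{135}+O(s^6\ln s).
\end{equation}
The GSE has $R_2\simeq(2\pi s)^4/135$ \cite{meh}. One pair of bonds thus produces the symplectic exponent, but very close doublets are $75\,\%$ more frequent than in the GSE.

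The long-range correlations can be given for every $M$. The variance of the number of doublets in an interval of length $s$ is
\begin{equation}
\Sigma^2(s)=\frac1{\pi^2}\int_0^\infty d\tau\,\frac{K(\tau)}{\tau^2}\left[1-\cos(2\pi s\tau)\right].
\end{equation}
The sum over $\lambda$ in Eq.~(\ref{eq:master}) is an integrable function with integral $\|F\|^2$. By the Riemann-Lebesgue lemma its contribution to $\Sigma^2$ tends to $\|F\|^2/\pi^2$ as $s\to\infty$.

The contribution of $K_0$ does not depend on $G$. It can be taken from the disconnected graph, $G=1$, which has GUE statistics. There $F=\ln\det(1-S)$ and $\|F\|^2=\sum_k\min(k,L)/k^2=\sum_{j=1}^L\psi'(j)$ \cite{dia}, with $\psi'$ the trigamma function. Hence, for every coupling,
\begin{equation}\label{eq:var}
\lim_{s\to\infty}\left[\Sigma^2-\Sigma^2_{\mathrm{GUE}}\right]=\frac1{\pi^2}\Big[\|F\|^2-\sum_{j=1}^L\psi'(j)\Big].
\end{equation}
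For reflectionless bonds $F$ is the logarithm of the characteristic polynomial of the circular symplectic ensemble. Its mean square is $\sum_{j=1}^M\psi'(2j-1)$ \cite{kea}, so that
\begin{equation}\label{eq:varM}
\Sigma^2(s)=\Sigma^2_{\mathrm{GUE}}(s)-\frac1{\pi^2}\sum_{j=1}^M\psi'(2j)+o(1).
\end{equation}
The number variance therefore grows as $\pi^{-2}\ln s$, twice as fast as in the GSE. For $M=1$ and $s=10$ the asymptotic forms \cite{meh} give $0.51$, compared with $0.39$ for the GSE. The sum in Eq.~(\ref{eq:varM}) is $\frac12\ln M+O(1)$, so the two asymptotes cross at an $s$ of order $M$.

Real junctions reflect. For one pair this is described by replacing the diagonal blocks of $G$ in Eq.~(\ref{eq:G}) by a reflection amplitude $r$, and multiplying the other two by $i\sqrt{1-r^2}$. Since $S^D=\Tr S-S$ for $L=2$, one gets $F=\ln(1-r\Tr S+\det S)$. Expanding the logarithm and using $(\Tr S)^p=p!\sum_{|\nu|=p}s_\nu/H_\nu$ gives $F_\lambda=-c_\lambda s_\lambda$, with
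\begin{equation}
c_\lambda=d_\lambda\sum_{i=0}^{\lambda_2}\frac{(-1)^i\,(|\lambda|-i-1)!\;r^{|\lambda|-2i}}{i!\,(\lambda_1-i+1)!\,(\lambda_2-i)!}
\end{equation}
and $d_\lambda=\lambda_1-\lambda_2+1$. The form factor then follows from Eqs.~(\ref{eq:master}) and (\ref{eq:I2}), with $\|F_\lambda\|^2=c_\lambda^2$.

The offset (\ref{eq:var}) is again simple. Let $S$ have the eigenvalues $e^{i(\vartheta\pm\chi)}$ and put $\cos\alpha=r\cos\chi$. Then $F=-2\sum_ke^{ik\vartheta}\cos(k\alpha)/k$. Averaging over the uniform $\vartheta$, and over $\chi$ with the weight $(2/\pi)\sin^2\chi$, gives
\begin{equation}
\|F\|^2=\frac{\pi^2}6+\frac4\pi\int_0^\pi d\chi\,\sin^2\!\chi\,\arcsin^2(r\cos\chi).
\end{equation}
This increases with $r$. At long range, reflections can only move the spectrum further from the GSE.

Within the random matrix description of the subgraphs, this answers the question raised in Ref.~\cite{reh16}. One pair of bonds gives Kramers doublets with quartic repulsion, but no finite number of pairs gives the GSE. Deviations in the long-range correlations must be expected even if every level is correctly identified, and Eqs.~(\ref{eq:KM}) and (\ref{eq:K1pair}) predict them without a free parameter. I have not compared these formulas with data. The graphs built so far are small, and short orbits will add nonuniversal corrections. The full spacing distribution also remains open, since it is not determined by two-level correlations. On the other hand, Eq.~(\ref{eq:master}) holds for any phase difference between the bonds. It thereby reduces the crossover between the three symmetry classes, proposed for study in Ref.~\cite{reh16}, to the computation of the numbers $\|F_\lambda\|^2$ on $U(2)$.

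\end{document}
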